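# A stable splitting of factorisation homology in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kranhold has shown that moduli spaces of the manifolds $\#^g(S^n\times S^n)\setminus\mathring D^{2n}$, decorated by an $E^\theta_{2n}$-algebra, split stably if the tangential structure $\theta$ is spherical and $n$-connected. We prove such a splitting in every dimension $d\ge2$ and for every $\theta$, extend it to other manifolds, and identify the decoration factor as a Thom spectrum, as he predicted. The odd-dimensional case rests on a new stability theorem: after stabilising with $S^n\times S^{n+1}$, filling in a boundary sphere does not change homology. Consequently, the stable diffeomorphism groups of $\#^g(S^n\times S^{n+1})\setminus\mathring D^{2n+1}$ have the homology of an infinite loop space.

## 1 Motivation and overview

### 1.1 Stable factorisation homology of generalised surfaces

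Fix a tangential structure $\theta\colon L\to BO(d)$ and an algebra $A$ over the operad $E_d^\theta$ of $\theta$-framed little discs. A point of the factorisation homology $\int_WA$ can be pictured as a configuration of discs in $W$ with labels in $A$. As $W$ varies in its moduli space $\mathcal M^\theta(W)$, these spaces assemble into the *decorated moduli space* $W^\theta[A]$.

In large genus, the decorations separate from the manifold. Bödigheimer and Tillmann [BT] found this for points on surfaces. Bonatto extended it to points on even-dimensional manifolds [B1] and to framed $E_2$-algebras on surfaces [B2]. Kranhold [K] then proved that if $d=2n$, $\theta$ is spherical and $L$ is $n$-connected, then
$$\Omega B\,W^\theta_{*,1}[A]\simeq\mathbb Z\times\Omega_0^\infty MT\theta\times\Omega^\infty\big((\Sigma^{\infty-2n}B^{2n}UA)_{h\Omega L}\big).$$
Here $W^\theta_{*,1}[A]$ is the union over all genera and $UA$ is the underlying $E_{2n}$-algebra. The action of $\Omega L$ is obtained abstractly, and its description is left as a conjecture at the end of [K].

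These results depend on *capping*: gluing a disc into a boundary sphere is a stable homology equivalence. This is due to Harer [H] for surfaces and to Galatius and Randal-Williams [GRW17] in all even dimensions.

In odd dimensions, Perlmutter [P] proved stability in the genus, but the authors of [BBPTY] point out that capping is missing. There are three related results:

- Hebestreit and Perlmutter [HP] obtain an infinite loop space in dimension $2n+1$, for $n\ge4$ and $n\ne7$, by stabilising with *all* $(n-1)$-connected, $n$-parallelisable manifolds.
- Lobo Fernandes [LF] treats triads, stabilised by $S^n\times D^{n+1}$.
- Hatcher and Wahl [HW] prove capping for mapping class groups of 3-manifolds.

### 1.2 Aim and setting of this work

Our aim is to remove the restrictions on $d$ and $\theta$. Throughout, $d\ge2$, $n=\lfloor d/2\rfloor$, and
$$W_{g,1}=\#^g(S^n\times S^{d-n})\setminus\mathring D^d .$$
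The letter $W$ denotes a compact connected $\theta$-framed manifold with non-empty boundary and structure map $\ell\colon W\to L$. We put $W_g=W\natural W_{g,1}$ and $\mathcal M_\infty(W)=\operatorname{hocolim}_g\mathcal M^\theta(W_g)$. Only in dimension three do we make an assumption:

$(*)$ If $d=3$, then $\ell$ is trivial on $\pi_1$ and $\pi_2$.

This holds for $W=D^3$ and any $\theta$, and for every 3-manifold if $\theta$ is orientations or framings.

Let $V_b$ be the vector space over $b\in L$. In §5 we define a local system $B_\theta A$ of based spaces on $L$, whose value at $b$ is the $V_b$-fold delooping of $A$. Let $L'$ be the $n$-connected cover of $L$, with tangential structure $\theta'$, and put
$$\mathbf T_A=\operatorname*{colim}_{b\in L'}\ \Sigma^{-V_b}\Sigma^\infty(B_\theta A)_b .$$

### 1.3 Results

**Theorem A.** *Let $d\ge2$, let $\theta$ be any tangential structure, and let $A$ be an $E_d^\theta$-algebra.*

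1. *If $A$ is path-connected, there is a homology equivalence*
$$\operatorname{hocolim}_gW^\theta_{g,1}[A]\longrightarrow\mathcal M_\infty(D^d)\times\Omega^\infty\mathbf T_A.$$
2. *If $\theta$ is spherical and $\mathcal M_*=\coprod_g\mathcal M^\theta(W_{g,1})$, then for every $A$ there is a weak equivalence of loop spaces*
$$\Omega B\,W^\theta_{*,1}[A]\simeq\Omega B\mathcal M_*\times\Omega^\infty\mathbf T_A.$$
*The first factor is an infinite loop space. For even $d$ it is $\mathbb Z\times\Omega^\infty_0MT\theta'$.*

Sphericity, which means that $S^d$ admits a $\theta$-framing, serves only to define the multiplication. For $\theta=\mathrm{id}$, part 2 shows that $\operatorname{hocolim}_gB\mathrm{Diff}_\partial(W_{g,1})^+$ is an infinite loop space in every odd dimension $d\ge3$.

For other manifolds the splitting can be twisted. For $M\in\mathcal M^\theta(W)$, let $M\to L_M\to L$ be the Moore–Postnikov factorisation into an $n$-connected map and a map with $(n-1)$-truncated fibres. Let $\theta_M$ be the resulting tangential structure, and put
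$$W^\theta\langle A\rangle=\operatorname*{colim}_{M\in\mathcal M^\theta(W)}E_\infty\otimes^{\mathbb L}_{E_d^{\theta_M}}A.$$

**Theorem B.** *For every $W$ satisfying $(*)$ and every $A$, the natural map*
$$\operatorname{hocolim}_gW_g^\theta[A]\longrightarrow\operatorname{hocolim}_gW_g^\theta\langle A\rangle$$
*is a homology equivalence. If $\ell$ is $n$-connected, the target is $\mathcal M_\infty(W)\times(E_\infty\otimes^{\mathbb L}_{E_d^\theta}A)$.*

The geometric input is the following.

**Theorem C.** *Let $d\ge3$ be odd, let $\ell$ be $n$-connected, and assume $(*)$. Then the capping map $\mathcal M_\infty(W\setminus\mathring D^d)\to\mathcal M_\infty(W)$ is a homology equivalence.*

The last statement confirms the formula conjectured in [K].

**Proposition D.** *For every $\theta$ and $A$, there is a natural equivalence*
$$B^\infty(E_\infty\otimes^{\mathbb L}_{E^\theta_d}A)\simeq\operatorname*{colim}_{b\in L}\Sigma^{-V_b}\Sigma^\infty(B_\theta A)_b.$$

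### 1.4 Strategy

Most of the work goes into Theorem C. Following [GRW17], we resolve moduli spaces by systems of parallel discs and remove intersections by adding genus. Two new points arise in dimension $2n+1$.

First, handles of index $n$ and $n+1$ have to be treated in a simultaneous induction, and only one stable orbit of disc systems may be used.

Second, $(n+1)$-discs meet in circles. We separate them by inserting a copy of $S^n\times S^n$ at every point of such a circle. This turns out to be an ordinary stabilisation by two copies of $S^n\times S^{n+1}$.

Theorem B follows from capping by a colimit argument, as in [BBPTY] and [K], together with the Moore–Postnikov technique of [GRW17, §9] and [B1, §6].

## 2 Basic notions

### 2.1 Tangential structures and moduli spaces

We take $L$ to be a connected CW complex. Homology is integral, and colimits of spaces are homotopy colimits.

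A *$\theta$-framing* of $M$ is a bundle map $\ell$ from $TM$ to the vector bundle $V$ over $L$. A *$\theta$-embedding* is a codimension zero embedding together with a path between the two $\theta$-framings of its source. An *isomorphism* is a diffeomorphism together with such a path, both relative to the boundary.

The moduli space $\mathcal M^\theta(M)$ is the path component of $\ell$ in $\mathrm{Fr}^\theta_\partial(M)/\!/\mathrm{Diff}_\partial(M)$. It is functorial for codimension zero inclusions. A homotopy of $\ell$, even one moving the boundary, changes it by an equivalence.

A *framing* is a trivialisation of the tangent bundle. If $X$ is framed, then $M\natural X$ is $\theta$-framed by composing the framing of $X$ with the value of $\ell$ at the attaching disc.

### 2.2 Generalised surfaces

Frame $T_k=S^k\times D^{d-k}$ by its standard embedding in $\mathbb R^d$. As $W_{1,1}$ is the plumbing of $T_n$ and $T_{d-n}$, this defines the *standard framing* of $W_{g,1}$. It is symmetric under a reflection. For even $d$, the induced $\theta$-framings are admissible in the sense of [GRW17, GRW18].

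For odd $d$, the maps $\pi_iO(d)\to\pi_iO$ are injective for $i\le n+1$. Hence a framing of $W_{g,1}$ is determined by its stable class. The standard one is stably induced by the hypersurface $\partial(\natural^gS^n\times D^{n+2})\subset\mathbb R^{d+1}$.

We distinguish one component of $\partial W$ and form all boundary connected sums at disjoint discs in it. Call $W$ *eligible* if $\ell$ is $n$-connected and $(*)$ holds. Then $W\natural W_{g,1}$ and $W\natural T_k$, for $n\le k\le d-1$, are eligible too.

### 2.3 Factorisation homology and decorated moduli spaces

Let $\mathcal D^\theta$ be the symmetric monoidal $\infty$-category of finite disjoint unions of $\theta$-framed open discs and $\theta$-embeddings. An $E_d^\theta$-algebra is a symmetric monoidal functor $A$ from $\mathcal D^\theta$ to spaces; see [AF].

For a presheaf $R$ on $\mathcal D^\theta$, write $R\otimes A$ for the coend. With $R_M=\mathrm{Emb}^\theta(-,M)$ we have
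$$\textstyle\int_MA=R_M\otimes A,\qquad W^\theta[A]=\big(\operatorname*{colim}_{M\in\mathcal M^\theta(W)}R_M\big)\otimes A,\qquad E_\infty\otimes^{\mathbb L}_{E_d^\theta}A=*\otimes A.$$
The two-sided bar constructions of [K] are models for these spaces.

**Remark 2.1.** The coend is a colimit of products $R(U)\times A(U')$. So if the relative homology of $R(U)\to R'(U)$ vanishes up to degree $i$ for all $U$, the same holds for $R\otimes A\to R'\otimes A$.

## 3 Capping in odd dimensions

In this section $d=2n+1\ge3$.

### 3.1 A spun model for the generalised surface

**Construction 3.1.** Let $\Sigma^{a,b}=(S^a\times S^b)\setminus\operatorname{int}(D^a_+\times D^b_+)$, with boundary $\partial(D^a\times D^b)$. It is the connected sum of $D^a\times D^b$ with the standard hypersurface $S^a\times S^b\subset\mathbb R^{a+b+1}$. This gives a bundle map
$$\psi\colon\varepsilon\oplus T\Sigma^{a,b}\to\varepsilon\oplus T(D^a\times D^b)$$
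which is the identity near the boundary.

Let $0_+$ be the centre of the upper hemisphere. The discs $\delta^a=D^a_-\times0_+$ and $\delta^b=0_+\times D^b_-$ are *disjoint*, yet they have the same boundaries as the coordinate discs $D^a\times0$ and $0\times D^b$.

Each is the connected sum of a boundary-parallel disc with a sphere on which $\psi$ is the bounding framing. So $\psi$ carries them, with their product normal framings, to the coordinate discs, up to a homotopy of bundle maps relative to the boundary.

**Lemma 3.2.** *Let $h=2$ if $d\ge5$ and $h=1$ if $d=3$. There are a manifold $H$ with $\partial H=\partial D^d$ and a bundle map $c\colon TH\to TD^d$, equal to the identity near the boundary, with the following properties.*

1. *$H$ is diffeomorphic to $W_{h,1}$, and $c$ is homotopic to the standard framing.*
2. *For $\{j,k\}=\{n,n+1\}$, $H$ is the connected sum of $\Sigma^{j,k}$ with $h-1$ copies of $S^n\times S^{n+1}$. The map $c$ carries $\delta^j$ and $\delta^k$ to the coordinate discs, up to homotopy relative to the boundary.*
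3. *If $d\ge5$, then $H$ arises from $D^d$ by replacing a standard tube $Z\times D^n\times D^n$ around a round circle $Z$ with $Z\times\Sigma^{n,n}$. There $c$ is $\mathrm{id}_Z\times\psi$, using $TZ=\varepsilon$, and elsewhere it is the identity.*

*Proof.* For $d=3$, take $H=W_{1,1}$. The boundary condition can be met since $\pi_2SO(3)=0$.

For $d\ge5$, take 3 as the definition and write $\Sigma=\Sigma^{n,n}$. Then
$$H\cup_\partial D^d=(Z\times\Sigma)\cup(D^2\times S^{2n-1})=\partial(D^2\times\Sigma).$$
Frame $D^2\times\Sigma$ by $\psi$, letting $\varepsilon$ be a coordinate direction of $D^2$. This manifold has dimension $2n+2$ and consists of a ball and two $n$-handles. The handles are unlinked for dimension reasons, and they close up to spheres with trivial normal bundles and standard framings. So it is the framed manifold $\natural^2S^n\times D^{n+2}\subset\mathbb R^{d+1}$. Hence $H\cong W_{2,1}$, and the stable framing induced on $H$ is standard.

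This stable framing differs from $c$ only in that, over $Z\times\Sigma$, the line $\varepsilon$ is a coordinate direction rather than $TZ$. These two unit sections of $TD^2|_Z$ are homotopic after adding a trivial line. So $c$ is stably standard, and hence standard by §2.2. This proves 1.

In both cases, the decomposition in 2 follows from 1 and the disc theorem. The claim on framings follows as in Construction 3.1, since $c$ is standard on the two spheres. ∎

**Construction 3.3.** Given a ball $\beta\colon D^d\hookrightarrow M$, let $M\#H$ be the result of replacing it by $H$, with $\theta$-framing $\ell\circ T\beta\circ c$ on $H$. If $M$ is orientable, we fix an orientation and use only positive balls.

Let $M^m$ be the $m$-fold sum, formed near the place of stabilisation. These manifolds compute $\mathcal M_\infty(M)$, and they all have the same $\theta$-framed boundary.

We will often use the following consequence of isotopy extension.

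$(\dagger)$ Let $C\subset M$ be a finite union of discs. Suppose that they have codimension at least 2, or that $M$ is orientable and $M\setminus C$ is connected. Then the sum with $H$ at any ball in $M\setminus C$ is isomorphic to $M^1$ relative to $C$.

**Lemma 3.4.** *The inclusion $U\subset U\natural W_{1,1}$ induces a homology equivalence on $\mathcal M_\infty$.*

*Proof.* Let $\mathcal N$ be the union of the moduli spaces of all $\theta$-framed nullbordisms of $\partial U$. Gluing on $(\partial U\times[0,1])\#H$ defines a self-map $s$ of $\mathcal N$. The homology of $\mathcal M_\infty(U)$ is a summand of $\operatorname{colim}_sH_*(\mathcal N)$.

Forming the sum elsewhere in the distinguished component gives a map that commutes with $s$ and is homotopic to it. Such a map is invertible on the colimit. Using the reflection symmetry to match orientations, we see that $U\subset U\natural W_{h,1}$ induces a homology equivalence.

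If $h=2$, apply this to both twofold composites in $U\subset U\natural W_{1,1}\subset U\natural W_{2,1}\subset U\natural W_{3,1}$. ∎

### 3.2 Systems of discs

We prove a statement slightly stronger than Theorem C.

**Proposition 3.5.** *For eligible $W$ and $n\le k\le d-1$, the map $\tau_k\colon\mathcal M_\infty(W)\to\mathcal M_\infty(W\natural T_k)$ is a homology equivalence.*

As $T_k$ lies in a ball, attaching a cancelling handle gives a left inverse of $\tau_k$. For $k=d-1$ we have $W\natural T_k=W\setminus\mathring D^d$, and the left inverse is the capping map. So Proposition 3.5 implies Theorem C.

Fix $W$ and $k$. Put $j=d-k$, so that $1\le j\le n+1$, and put $N=W\natural T_k$. Choose a positive chart $\chi\colon D^j\times\mathbb R^k\hookrightarrow T_k$ away from the attaching disc. We may assume that $\ell$ is constant in this chart.

**Definition 3.6.** The *flat disc of height $t\in\mathbb R$* is $\chi(D^j\times\{(t,0,\dots,0)\})$. A *disc of height $t$* in $N^m$ consists of:

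- a neat embedding of $D^j$ with a normal framing, agreeing along the boundary with this flat disc;
- a path, constant over the boundary, from the induced bundle map $D^j\times\mathbb R^d\to V$ to that of the flat disc.

A *system* $\sigma$ is a set of disjoint discs of distinct heights, ordered by height. We write $N^m\setminus\sigma$ for the complement of a thin open tubular neighbourhood.

Pushing a disc along its first normal vector gives *parallel copies* of slightly different heights.

Let $j\ge n$. Given a disc $u$, form $N^m\#H$ at a small ball which $u$ crosses in the coordinate disc $D^j\times0$, and replace that coordinate disc by $\delta^j$. By Lemma 3.2, the result is again a disc, which we call $u\#\delta$. It has a *dual sphere*: a $k$-sphere in $H$ meeting it transversely in one point.

For $j<n$, we form no sum and put $u\#\delta=u$.

**Lemma 3.7.** *Let $\sigma$ be a system, and let $u$ be a disc disjoint from $\sigma$ of a further given height. The isomorphism class of the manifold with the system $\sigma\cup(u\#\delta)$ does not depend on $u$.*

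*Proof.* Let $U=N^m\setminus\sigma$.

If $j<n$, then $k\ge n+2$, so $U\to L$ is $n$-connected. By the Smale–Hirsch theorem, immersed discs as in Definition 3.6 are classified by $\pi_j$ of the homotopy fibre of this map, which vanishes. As $2j+1<d$, a generic regular homotopy is an isotopy. Isotopy extension finishes this case.

Let $j\ge n$ and $P=\partial U$. Let $Q$ be the $\theta$-framed cobordism obtained from $P\times[0,1]$ by attaching a $j$-handle along the boundary of the flat disc, and call its other end $P'$. The disc $u$ determines a $\theta$-embedding of $Q$, and hence a decomposition $U=Q\cup_{P'}U_u$.

Seen from $P'$, the cobordism $Q$ is a collar with one $k$-handle. The cores of the $j$-handle and the $k$-handle meet in a single point. Form $Q\#H$ at this point, and use $\delta^j$ and $\delta^k$ to make the two cores disjoint.

By Lemma 3.2(2), thickening $P'$ together with the modified $k$-disc gives a $\theta$-embedding $Q\hookrightarrow Q\#H$ relative to $P'$. It avoids the modified $j$-disc. Thus $Q\#H\cong G\cup_PQ$, where $G$ is a $\theta$-framed cobordism from $P$ to $P$ containing the modified $j$-disc. Now
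$$U\#H\cong G\cup_PQ\cup_{P'}U_u=G\cup_PU,$$
and $u\#\delta$ corresponds to the disc in $G$. Neither $G$ nor this disc depends on $u$. ∎

**Construction 3.8.** Consider the space of pairs consisting of a $\theta$-framing of $N^m$, representing a point of $\mathcal M^\theta(N^m)$, and a system of $p+1$ discs. Take homotopy orbits by $\mathrm{Diff}_\partial(N^m)$ and let $m\to\infty$. This gives a semi-simplicial space $\hat X_\bullet$ augmented over $\mathcal M_\infty(N)$.

The space of heights is contractible. So, by isotopy extension, the path component of $\sigma$ is $\mathcal M_\infty(N^m\setminus\sigma)$, and face maps are induced by inclusions of complements. Two systems with the same heights lie in the same component exactly if they become isomorphic after stabilisation.

The *standard system* is obtained from $p+1$ flat discs by applying $\#\delta$ to each. Its complement is connected. Call a system *good* if it lies in the path component $X_p\subset\hat X_p$ of the standard one. The empty system also counts as good.

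**Lemma 3.9.**

1. *Faces of good systems are good.*
2. *If $\sigma$ is good and $u$ is a disjoint disc of a new height, then $\sigma\cup(u\#\delta)$ is good.*
3. *Every single disc is good, and $X_0\to\mathcal M_\infty(N)$ is the map $\tau_k$.*

*Proof.* By $(\dagger)$, a face of the standard system is a stabilised standard system. This gives 1.

For 2, we may stabilise and assume that $\sigma$ is standard. By Lemma 3.7 we may then take $u$ to be flat, and the result is standard.

For 3, let $e$ be any disc. Regluing its neighbourhood attaches a trivial $k$-handle, so $N^m=(N^m\setminus e)\natural T_k$. Attaching the cancelling handle to both sides shows $N^m\setminus e\cong W^m$. ∎

### 3.3 Contractibility

**Proposition 3.10.** *The augmentation $|X_\bullet|\to\mathcal M_\infty(N)$ is a weak equivalence.*

The homotopy fibre is $|Y_\bullet|$, where $Y_p$ is the space of good systems of $p+1$ discs in $\bigcup_mN^m$. It is open in $Y_0^{p+1}$.

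For a good system $\rho$, possibly empty, let $\mathrm{Lk}(\rho)$ be the abstract simplicial complex of systems $\sigma$, higher than $\rho$, such that $\rho\cup\sigma$ is good. It suffices to show that every $\mathrm{Lk}(\rho)$ is contractible, by the following argument from [GRW18, §5].

Let $Y^{\mathrm{disc}}_q$ be $Y_q$ with the discrete topology. Let $D_{p,q}\subset Y_p\times Y_q^{\mathrm{disc}}$ consist of the pairs whose concatenation is good. Then $|D_{p,\bullet}|\to Y_p$ is a Serre microfibration whose fibres are the links. If these are contractible, it is a weak equivalence [GRW18, Cor. 2.9], and so is $|D_{\bullet,\bullet}|\to|Y_\bullet|$. By linear interpolation in the concatenated simplices, the latter map is homotopic to one that factors through $|Y_\bullet^{\mathrm{disc}}|=|\mathrm{Lk}(\emptyset)|$. Hence $|Y_\bullet|$ is weakly contractible.

So let $K\subset\mathrm{Lk}(\rho)$ be a finite subcomplex, with discs $e_v$ in $U=N^m\setminus\rho$. We show that it is null-homotopic.

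There are discs $e_*$ in $U$ higher than all $e_v$. Take a flat disc if $\rho$ is empty. Otherwise take a parallel copy of the last disc of $\rho$ and slide its boundary upwards. In particular, the link is non-empty by Lemma 3.9(2).

*Proof for $j\le n$.* As $2j<d$, a generic $e_*$ misses all $e_v$. By $(\dagger)$ and Lemma 3.9(2), the vertex $e_*\#\delta$ cones off $K$. ∎

*Proof for $j=n+1$ and $n\ge2$.* The discs have codimension $n\ge2$. By $(\dagger)$, we may therefore form sums with $H$ at any balls in $U$ that avoid the $e_v$.

*Step 1: dual spheres.* Choose generic parallel copies $e_v'$, so close that $e_v'$ misses $e_v$, and misses $e_w$ and $e_w'$ whenever $w$ is adjacent to $v$. Apply $\#\delta$ to each, at a ball avoiding all other discs.

For a simplex $\sigma$ of $K$, let $\sigma'$ consist of the corresponding new discs. Repeated use of Lemma 3.9(2) shows that $\rho\cup\sigma\cup\sigma'$ is good. So $v\mapsto e_v'\#\delta$ is contiguous to the inclusion of $K$.

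We may therefore assume that the $e_v$ are in general position, and that each has a dual sphere in $U$ missing all the others. Put $C=\bigcup_ve_v$.

The map $\pi_1(U\setminus C)\to\pi_1(U)$ is then injective. Indeed, its kernel is normally generated by meridians of the $e_v$. The other discs meet $e_v$ in codimension $n\ge2$, so all meridians of $e_v$ are conjugate up to inversion. One of them bounds the punctured dual sphere.

*Step 2: locating the intersections.* Choose new parallel copies $e_v'$ as before, and a higher disc $e_*$, such that all discs are in general position. There are no triple points, since $3(n+1)-2d<0$. So $e_*$ meets the $e_v'$ in finitely many disjoint interior circles $Z_i$, which avoid $C$.

Each $Z_i$ lies in a disc. It is thus null-homotopic in $U$, and hence in $U\setminus C$. As $d\ge5$, the $Z_i$ bound disjoint embedded 2-discs in $U\setminus C$. Thickening these gives disjoint positive balls $\beta_i\colon D^d\hookrightarrow U\setminus C$ with $\beta_i(Z)=Z_i$.

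The normal bundle of $Z_i$ is the sum of its normal bundles in the two discs through it. Both are trivial of rank $n$. Since $\pi_1SO(n)\to\pi_1SO(2n)$ is onto, we can trivialise them so that the sum matches the standard normal framing of $Z\subset D^d$.

After adjusting $\beta_i$, the tube $\beta_i(Z\times D^n\times D^n)$ therefore meets $e_*$ in $Z\times D^n\times0$, meets one $e_v'$ in $Z\times0\times D^n$, and meets no other disc.

*Step 3: removing the intersections.* Form the sum with $H$ at each $\beta_i$. By Lemma 3.2(3), this replaces the tube by $Z\times\Sigma^{n,n}$ and changes nothing else.

Replace the two sheets by the products of $Z$ with the two disjoint discs of Construction 3.1. The modified $e_*$ and $e_v'$ are still embedded $(n+1)$-discs with normal framings. They also retain the paths required in Definition 3.6, because $\mathrm{id}_Z\times\psi$ carries the new sheets to the old ones up to homotopy relative to the boundary.

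Now $e_*$ is disjoint from all $e_v'$, and no new intersections have appeared. Finally, apply $\#\delta$ to $e_*$ and to every $e_v'$. By Lemma 3.9(2), the map $v\mapsto e_v'\#\delta$ is contiguous to the inclusion of $K$ and is coned off by $e_*\#\delta$. ∎

### 3.4 Dimension three

The remaining case is $d=3$, $j=2$. Here eligibility implies that $L$ is simply connected, so all manifolds are oriented.

**Lemma 3.11.** *Every neatly embedded 2-disc with the boundary of a flat disc admits the data of Definition 3.6. A system is good if and only if its complement is connected.*

*Proof.* The normal framing exists by orientability. The obstruction to the path lies in $\pi_2$ of the fibre of $\theta$. This group injects into $\pi_2L$, since $\pi_3BO(3)=0$. The image of the obstruction is the value of $\ell$ on a 2-sphere, which vanishes by $(*)$.

Good systems have connected complement, since the standard one does. For the converse, we induct on the number of discs, starting from Lemma 3.9(3).

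Let $u$ be the last disc and let $\sigma\neq\emptyset$ be the rest, which is good by induction. The curve $\partial u$ bounds a disc in the boundary of $N^m\setminus\sigma$. Thicken this disc, $u$, and an arc joining the two sides of $u$. The result is a summand $W_{1,1}$ in which $u$ is $\delta^2$.

On this summand, the map $\ell$ is null-homotopic, so the $\theta$-framing comes from a framing. There are two oriented framings up to homotopy. They are exchanged by the twist along a sphere disjoint from $u$, so we may assume that the framing is standard.

Thus $\sigma\cup u$ has the form $\sigma\cup(u^-\#\delta)$, where $u^-$ lies in the manifold obtained by replacing this copy of $H$ with a ball. Stabilising that manifold once gives back $(N^m,\sigma)$, by $(\dagger)$. So Lemma 3.9(2) shows that $\sigma\cup u$ is good. ∎

*Proof of Proposition 3.10 for $d=3$, $j=2$.* By Lemma 3.11, we may ignore $\theta$-framings.

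We first allow separating systems and use the innermost disc argument, as in [HW]. Make $e_*$ transverse to all $e_v$. Among the subdiscs of $e_*$ bounded by an intersection circle, choose a minimal one $\Delta$, say with $\partial\Delta\subset e_v$. Its interior misses $e_v$, and $\Delta$ misses all neighbours of $v$.

Surger $e_v$ along $\Delta$ and push off. The new disc is disjoint from $e_v$ and its neighbours, and it meets $e_*$ in fewer circles. Repeating this moves $K$ into the link of $e_*$. So $K$ is null-homotopic in a finite complex $K^+$ of possibly separating systems in $U$.

Choose a finite set $F$, avoiding all discs of $K^+$, which meets every component of $U\setminus\sigma$ for every simplex $\sigma$ of $K^+$. This property survives small perturbations of the discs.

Stabilise $|F|$ times. This adds $|F|$ tubes $S^2\times[0,1]$, with both feet near the place of stabilisation. Drag one foot of each tube to a point of $F$, along an arc transverse to the discs of $K$.

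Whenever a foot is about to cross a disc $e_v$, replace $e_v$ by a very close parallel copy $e_v'$ running just behind the foot. This is a contiguity in $\mathrm{Lk}(\rho)$. Indeed, let $\sigma$ be a simplex containing $v$. Without the tubes, the complement of $\sigma\cup e_v'$ has two components, one being the slab between $e_v$ and $e_v'$. The slab contains the foot, so the tube connects the two components.

After finitely many steps, all feet have arrived, and the vertices of $K$ have moved only slightly. Every complementary component of a simplex of the perturbed $K^+$ is now joined by a tube to the place of stabilisation. So the perturbed $K^+$ lies in $\mathrm{Lk}(\rho)$, and $K$ is null-homotopic there. ∎

### 3.5 Proof of Proposition 3.5

We show by induction on $i$ that $\tau_k$ is an isomorphism on $H_i$, simultaneously for all eligible $W$ and all $k$. Assume this in degrees below $i$.

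We claim that the last face map $X_p\to X_{p-1}$, for $p\ge1$, is an isomorphism in degrees below $i$. Represent $X_{p-1}$ by a system with eligible complement $U$. For $p=1$ we can take $U=W$, and the descriptions below supply such a representative for the next $p$.

Let $u$ be a higher parallel copy of the last disc. It is parallel in $U$ to the distinguished boundary component. By Lemma 3.9(2), adding $u\#\delta$ gives a representative of $X_p$.

- Let $j<n$. Then $U\setminus u=U\natural T_{k-1}$, and the face map is a left inverse of $\tau_{k-1}$.
- Let $j\ge n$. Then $U\#H=U'\natural W_{1,1}$ with $U'=U\natural W_{h-1,1}$, and $u\#\delta$ is the cocore of the $k$-handle of $W_{1,1}$. Its complement is $U'\natural T_j$. The composite
$$\mathcal M_\infty(U')\xrightarrow{\ \tau_j\ }\mathcal M_\infty(U'\natural T_j)\longrightarrow\mathcal M_\infty(U'\natural W_{1,1})$$
of $\tau_j$ with the face map is a homology equivalence by Lemma 3.4.

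In both cases the claim follows from the inductive hypothesis. With Lemma 3.9(3), we conclude that every augmentation $X_p\to X_{-1}=\mathcal M_\infty(N)$ is an isomorphism in degrees below $i$.

Consider the spectral sequence $E^1_{p,q}=H_q(X_p)$, $p\ge-1$. It converges to zero by Proposition 3.10. For $q<i$, the $q$th row is the augmented complex of a constant semi-simplicial group, so it is exact. Hence no higher differential can hit $E^2_{-1,i}$, and this group vanishes.

This says that $\tau_k$ is onto on $H_i$. It is injective because it has a left inverse. This completes the induction and proves Theorem C. ∎

## 4 Splitting decorated moduli spaces

From now on, $d\ge2$ is arbitrary.

For $d=2n$, we use [GRW17, Thm. 1.3]. It concerns the spaces of all nullbordisms with $n$-connected structure map, stabilised by $S^n\times S^n$. It says that gluing on a $\theta$-framed cobordism which is $(n-1)$-connected relative to the end being glued is a homology equivalence between these spaces. Filling in a sphere is such a gluing. So the conclusion of Theorem C holds for eligible $W$ in every dimension.

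*Proof of Theorem B.* Let $F_M(U)$ be the space of lifts of $U\to L$ to $L_M$. This presheaf classifies the right fibration $\mathcal D^{\theta_M}\to\mathcal D^\theta$. Hence $F_M\otimes A=E_\infty\otimes^{\mathbb L}_{E_d^{\theta_M}}A$.

Composition with $M\to L_M$ defines a map $R_M\to F_M$, which induces the map in the theorem. By Remark 2.1, it suffices to show for each $U\in\mathcal D^\theta$ that
$$\operatorname*{colim}_{M\in\mathcal M^\theta(W_g)}R_M(U)\longrightarrow\operatorname*{colim}_{M\in\mathcal M^\theta(W_g)}F_M(U)\tag{4.1}$$
becomes a homology equivalence as $g\to\infty$.

Suppose first that $\ell$ is $n$-connected. Then $F_M=*$, and $R_M(U)$ is path-connected. By isotopy extension, (4.1) is the map $\mathcal M^\theta(W_g\setminus U)\to\mathcal M^\theta(W_g)$. Removing discs preserves eligibility, so capping one disc at a time proves the claim.

In general, let $P_0$ be the complement in $\partial W$ of a disc containing the places of stabilisation. Let $\mathcal B$ be the $\infty$-groupoid of factorisations $P_0\sqcup U\to L''\to L$ in which the second map has $(n-1)$-truncated fibres. Both sides of (4.1) map to $\mathcal B$ by taking $L''=L_M$. This is compatible with stabilisation, which does not change $L_M$.

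Fix a point of $\mathcal B$, with tangential structure $\theta''$. Moore–Postnikov factorisations are unique. So the fibre of the target of (4.1) parametrises manifolds $M\in\mathcal M^\theta(W_g)$ with an $n$-connected lift to $L''$ extending the given lift on $P_0$.

The rest of $\partial M$ is a disc of dimension $d-1\ge n$, so an extension of the lift over it is unique up to contractible choice. The fibre is therefore a disjoint union of spaces $\mathcal M^{\theta''}(M)$ with $M$ eligible. Stabilisation acts on it by the standard $W_{1,1}$, because based lifts over the $(n-1)$-connected space $W_{1,1}$ are unique.

The fibre of the source parametrises, in addition, a $\theta''$-embedding of $U$ into $M$. By the first case, the map of fibres becomes a homology equivalence as $g\to\infty$. The Serre spectral sequence over $\mathcal B$ finishes the proof. ∎

## 5 Relatively free $E_\infty$-algebras

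The full subcategory of single discs in $\mathcal D^\theta$ is the space $L$, via $b\mapsto V_b$. Thus every $E_d^\theta$-algebra has an underlying local system on $L$.

**Construction 5.1.** Let $X$ be a local system of based spaces or spectra on $L$. Compactly supported sections, $U\mapsto\Gamma_c(U;X)$, form an $E_d^\theta$-algebra $\Omega_\theta X$ for the cartesian product [AF, §4]. Its underlying local system is $b\mapsto\Omega^{V_b}X_b$, and the construction commutes with $\Omega^\infty$.

For based spaces, $\Omega_\theta$ preserves limits and filtered colimits. We define $B_\theta$ to be its left adjoint.

The next lemma shows that $B_\theta$ is the fibrewise bar construction anticipated in [K]. For classifying spaces of groups, compare [SW].

**Lemma 5.2.** *For $b\in L$ and $V_b\cong\mathbb R^d$, we have $(B_\theta A)_b\simeq B^dUA$. In particular, $B_\theta A$ is fibrewise $(d-1)$-connected, and $B_\theta$ commutes with restriction along maps of tangential structures.*

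*Proof.* The unit $UA\to U\Omega_\theta B_\theta A=\Omega^d(B_\theta A)_b$ is adjoint to a natural map $B^dUA\to(B_\theta A)_b$. Both sides preserve sifted colimits. So we may assume that $A$ is free on a local system $S$ of spaces.

By adjunction, $(B_\theta A)_b=S^{V_b}\wedge(S_b)_+$. On the other hand, $UA$ is the space of configurations in $V_b$ with labels in $S_b$, which is the free $E_d$-algebra on $S_b$. Its bar construction is the same space, and the comparison map is the identity under these identifications. ∎

*Proof of Proposition D.* Let $Y$ be a local system of connective spectra on $L$. Then
$$\mathrm{Map}_L(\Sigma^{-V}\Sigma^\infty B_\theta A,\,Y)\simeq\mathrm{Map}_L(B_\theta A,\,\Omega^\infty\Sigma^VY)\simeq\mathrm{Map}_{E_d^\theta}(A,\,\Omega^\infty\Omega_\theta\Sigma^VY).$$

Products of spectra are coproducts, and the operad $E_d^\theta$ is unital. So passing to underlying local systems is an equivalence from $E_d^\theta$-algebras in $(\mathrm{Sp},\oplus)$ to local systems of spectra [Lu, §2.4.3]. The underlying local system of $\Omega_\theta\Sigma^VY$ is $\Omega^V\Sigma^VY\simeq Y$. Hence this algebra is $Y$ with the structure given by addition, naturally in $Y$.

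For constant $Y$, the last mapping space is therefore
$$\mathrm{Map}_{E_\infty}(E_\infty\otimes^{\mathbb L}_{E_d^\theta}A,\,\Omega^\infty Y)\simeq\mathrm{Map}(B^\infty(E_\infty\otimes^{\mathbb L}_{E_d^\theta}A),\,Y).$$
The spectra $\Sigma^{-V_b}\Sigma^\infty(B_\theta A)_b$ are connective by Lemma 5.2, so the Yoneda lemma gives the claim. ∎

With non-constant $Y$, the same argument identifies the local system $B^\infty(L^\sqcup\otimes^{\mathbb L}_{E_d^\theta}A)$ of [K] with $\Sigma^{-V}\Sigma^\infty B_\theta A$. This is the parametrised form of the conjecture stated there.

## 6 Group-completion, ranges and examples

### 6.1 The main theorem

*Proof of Theorem A.* We first replace $\theta$ by $\theta'$. The pair $(W_{g,1},\partial W_{g,1})$ has cells only in dimensions at least $n$, and $L'\to L$ has $(n-1)$-truncated fibres. So the space of lifts of a $\theta$-framing, relative to the boundary, is empty or contractible. Standard $\theta$-framings do lift. Hence $\mathcal M^{\theta'}(W_{g,1})\simeq\mathcal M^\theta(W_{g,1})$.

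Factorisation homology is unchanged by this replacement, and so is $\mathbf T_A$, by Lemma 5.2. If $\theta$ is spherical, then so is $\theta'$. We may thus assume that $L$ is $n$-connected, so that $D^d$ is eligible.

If $A$ is path-connected, then so is $E_\infty\otimes^{\mathbb L}_{E_d^\theta}A$. It is then $\Omega^\infty\mathbf T_A$ by Proposition D, and part 1 follows from Theorem B.

Now let $\theta$ be spherical. Then the standard $\theta$-framing of $W_{1,1}$ is homotopic to one agreeing with that of $D^d$ near the boundary. For even $d$, see [K, §2.4]. For odd $d$, compose the Gauss map $T\Sigma^{n,n+1}\to TS^d$ with a $\theta$-framing of $S^d$. The underlying map to $S^d$ is null-homotopic, so the result comes from a framing, which is standard by §2.2.

Boundary connected sum now makes $\mathcal M_*$ an $E_d$-algebra. The inclusions of the summands make $M\mapsto R_M$ lax monoidal for Day convolution of presheaves. The terminal presheaf is the terminal commutative algebra, and $-\otimes A$ is symmetric monoidal. Therefore
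$$W^\theta_{*,1}[A]\longrightarrow\mathcal M_*\times(E_\infty\otimes^{\mathbb L}_{E_d^\theta}A)$$
is a map of $E_d$-algebras.

By Theorem B, it is a homology isomorphism after inverting $[W_{1,1}]$, and hence after inverting all of $\pi_0$. By the group-completion theorem [MS], it induces a homology equivalence of loop spaces, which is a weak equivalence. Proposition D identifies the second factor.

For even $d$, the first factor is $\mathbb Z\times\Omega_0^\infty MT\theta'$ by [GRW17, Thm. 1.5]; see [K, §3.2].

For odd $d$, consider the generalised surface operad. Its $r$th space is $\coprod_g\mathcal M^\theta(W_{g,1}\setminus\coprod^r\mathring D^d)$, and composition is gluing. Its construction in [K, §3.1] makes no use of the parity of $d$. It is graded by genus, and its genus zero part receives a map from an operad equivalent to $E_d$. By Theorem C, its capping maps are homology equivalences as $g\to\infty$.

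It is therefore an operad with homological stability in the sense of [BBPTY, §4]. Algebras over such an operad group-complete to infinite loop spaces [BBPTY, Thm. 1.2], and $\mathcal M_*$ is its initial algebra. ∎

### 6.2 Finite genus and punctures

**Corollary 6.1.** *For path-connected $A$, we have*
$$H_i(W^\theta_{g,1}[A])\cong H_i(\mathcal M_\infty(D^d)\times\Omega^\infty\mathbf T_A)$$
*in each of the following cases:*

1. *$d\ge6$ is even, $\theta$ is arbitrary, and $3i\le g-4$;*
2. *$d\ge6$ is even, $\theta$ is spherical, and $2i\le g-3$;*
3. *$d\ge9$ is odd, $\theta$ is orientations, and $2i\le g-4$.*

*Proof.* In the first two cases, pass to $\theta'$. In all three cases, the values of the presheaf defining $W^\theta_{g,1}[A]$ are then the moduli spaces of $W_{g,1}$ with some discs removed.

Their stabilisation maps are isomorphisms in the stated range and epimorphisms one degree higher. This is [GRW18, Thm. 1.4] in cases 1 and 2, and [P, Thm. 1.1] in case 3. Apply Remark 2.1 and Theorem A. ∎

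**Example 6.2.** Let $A$ be free on the constant one-point local system. Then $W^\theta_{g,1}[A]$ is the moduli space of manifolds with unordered punctures. We have $B_\theta A=S^V$, so $\mathbf T_A=\Sigma^\infty_+L'$. For spherical $\theta$ and every $d\ge2$,
$$\Omega B\,W_{*,1}^\theta[A]\simeq\Omega B\mathcal M_*\times\Omega^\infty\Sigma^\infty_+L'.$$
So the punctures see $L'$ and not $L$. For even $d$, this phenomenon appears in [B1, §6].

**Outlook.** Three questions remain open here. We do not determine the homotopy type of the undecorated factor $\Omega B\mathcal M_*$ in odd dimensions. We do not know whether $(*)$ can be dropped from Theorems B and C. Finally, our proof of Theorem C gives no range in finite genus, which is why Corollary 6.1 relies on the existing stability theorems.
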